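\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{\bfseries Optimal {\itshape Wolbachia} releases over a large territory: critical packets on a hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a limited stock of {\itshape Wolbachia}-infected mosquitoes should be released, in space and in time, in order to replace a wild population over a planar territory $\Omega$. The two populations obey a competitive reaction-diffusion system. The release is an arbitrary function of time and position, subject to a pointwise and an integral bound, and the criterion is of least square type at a final time $T$. Fecundity is not assumed to be large.

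We solve this problem asymptotically when $T$ is large and the territory is large compared with the distance $cT$ travelled by the replacement front. The optimal value is an explicit function of one dimensionless stock. Up to the stock needed for complete replacement, optimal releases split into small packets, all released at the beginning. Each packet contains the critical number $m^*$ of individuals needed to start one invasion. As soon as neighbouring invasions have to overlap, the packets must arrange themselves locally on a hexagonal lattice. Complete replacement requires asymptotically $\frac{2}{3\sqrt3}\,m^*|\Omega|/(cT)^2$ mosquitoes.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

{\itshape Aedes} mosquitoes that carry suitable strains of the bacterium {\itshape Wolbachia} are poor vectors of dengue \cite{Walker}. The bacterium passes from mother to offspring, and it makes most eggs fail when an infected male mates with an uninfected female. Because of this {\itshape cytoplasmic incompatibility}, the infection takes over once it is frequent enough, so that releases of infected individuals can replace a wild population for good \cite{Hoffmann}. A local success may then spread as a slow front \cite{BT}. Since rearing mosquitoes is expensive, one wants to know how to use a given stock.

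Almeida, Privat, Strugarek and Vauchelet \cite{APSV} turned this question into an optimal control problem for a well-mixed population, and solved it in the limit of large fecundity. They ended by asking for the analysis of a model with dispersal, which is the subject of the present article. Let $n_1(t,x)$ and $n_2(t,x)$ be the densities of wild and infected mosquitoes in a bounded Lipschitz domain $\Omega\subset\R^2$. With the diffusivity normalized to $1$, they solve
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_t n_1-\Delta n_1=f_1(n_1,n_2) & \text{in }(0,T)\times\Omega,\\[3pt]
\partial_t n_2-\Delta n_2=f_2(n_1,n_2)+u & \text{in }(0,T)\times\Omega,\\[3pt]
\partial_\nu n_1=\partial_\nu n_2=0 & \text{on }(0,T)\times\partial\Omega,\\[3pt]
(n_1,n_2)(0,\cdot)=(n_1^*,0),
\end{array}\right.
\end{equation}
where the {\bfseries control} $u(t,x)\geq0$ is the release rate. Writing $N=n_1+n_2$ and $p=n_2/N$, the reaction terms are those of \cite{APSV}:
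\[
f_1=b_1n_1(1-s_hp)\Big(1-\frac NK\Big)-d_1n_1,\qquad f_2=b_2n_2\Big(1-\frac NK\Big)-d_2n_2 .
\]
Here $b_i$ and $d_i$ are birth and death rates, $K$ is the carrying capacity, $s_h\in(0,1]$ measures the incompatibility, and $n_i^*=K(1-d_i/b_i)$. Throughout, we work under the bistability conditions
\begin{equation}\label{bist}
b_1>d_1>0,\qquad b_2>d_2>0,\qquad 1-s_h<\frac{d_1b_2}{d_2b_1}<1 .
\end{equation}
The release is constrained by $0\leq u\leq M$ and $\iint u\leq C$, and the target is the state $(0,n_2^*)$. The question is the following.
\begin{center}
{\sl Where, when and in what amounts should $C$ mosquitoes be released\\ to replace as much as possible of the wild population by time $T$?}
\end{center}

First numerical experiments on this question were reported in \cite{Cemracs}. The closest rigorous work is that of Duprez, H\'elie, Privat and Vauchelet \cite{DHPV}. They start from System \eqref{sys}, let the fecundity tend to infinity, and restrict the control to one impulse at $t=0$. They prove that a small uniform release is a local minimizer, and that it is not a global one when the domain, the stock and the horizon are large. They do not identify the minimizers in that case. The optimization of initial data in scalar bistable equations is studied in \cite{NT,MNT}, and \cite{AHR} shows that fragmenting the data can help as well as hinder invasion. Let us also mention works on feedback releases \cite{BV}, on the cost of pushing a front \cite{BCS}, on seasonality \cite{NNV} and on blocking by heterogeneities \cite{LVZ}.

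On the biological side, Turelli and Barton \cite{TB} proposed to treat a city by scattered releases and to let the fronts fill the gaps. They estimated good sizes and spacings for such releases by approximate computations. The idea of seeding and waiting is theirs. To our knowledge, no strategy of this kind has been proved optimal among all releases, and the optimal value was not known even to leading order.

\bigskip

Let us state our results informally. They involve two constants of the model in the whole plane: the speed $c>0$ of the replacement front, and the infimum $m^*$ of the numbers of mosquitoes with which an invasion can be started. Set
\[
\rho=\frac{C}{m^*}\cdot\frac{\pi c^2T^2}{|\Omega|},\qquad
\rho_p=\frac{\pi}{2\sqrt3}\simeq0.907,\qquad \rho_c=\frac{2\pi}{3\sqrt3}\simeq1.209 .
\]
When $T$ is large and $\Omega$ is large on the scale $cT$, Theorem \ref{thm:main} shows that the largest fraction of the territory that can be replaced tends to
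\begin{equation}\label{Phi}
\Phi(\rho)=\min_{0\leq\alpha\leq\pi/6}\Big[\sqrt3\,\tan\alpha+\Big(1-\frac{6\alpha}{\pi}\Big)\rho\Big].
\end{equation}
It also describes all optimal releases. For $\rho\leq\rho_c$ they consist, up to a negligible part of the stock, of early and localized packets of $m^*$ individuals. For $\rho_p<\rho\leq\rho_c$ these packets form locally a hexagonal lattice. Corollary \ref{cor:weight} gives an explicit optimal spacing when some districts matter more than others. The results are asymptotic, and we determine neither the value of $m^*$ nor the inner shape of a packet.

The main difficulty is the lower bound on the criterion. A control might push the fronts, keep a subcritical population alive at little cost, or combine many small releases. Proposition \ref{prop:cone} shows that none of this pays: away from the last-minute releases, a place is affected at time $T$ only if its backward cone of slope $c$ contains a packet of almost $m^*$ individuals. The problem then becomes one of covering by discs.

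Several ingredients are borrowed. The barriers follow Fife and McLeod \cite{FM}, and the extraction of packets is in the spirit of concentration-compactness \cite{Lions}. We need a threshold property (Proposition \ref{prop:liouville}), of the type proved for scalar equations in \cite{Zlatos,DM,Polacik}. Its proof uses the classical idea that spatial derivatives reveal instability \cite{KW,Polacik}. The sharp bound for partial coverings by discs is due to L.~Fejes T\'oth \cite{FT}, and the case of complete coverings to Kershner \cite{Kershner}. Stability results for such inequalities appear in \cite{GFT,Gruber}, and were applied to location problems in \cite{BPT,BC}.

\bigskip

Section \ref{sec:setting} collects the properties of the dynamics, introduces the optimal control problem \eqref{P} and studies the critical number $m^*$. In Section \ref{sec:analysis}, we state and prove the main theorem. Open issues are listed in Section \ref{sec:conclusion}, and two preliminary lemmas are proved in Appendix \ref{app}.

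\section{From the spatial model to an optimal control problem}\label{sec:setting}

\subsection{On fronts and barriers}

We use the unknown $v=(n_1^*-n_1,n_2)$. The wild state becomes $0$, the target becomes $v^*=(n_1^*,n_2^*)$, and the equations read
\begin{equation}\label{eqv}
\partial_tv-\Delta v=F(v)+u\,e_2,\qquad F=(-f_1,f_2),\quad e_2=(0,1).
\end{equation}
Inequalities between vectors are componentwise, $\ll$ means strict inequality in both components, and $\one=(1,1)$. Discs of $\R^2$ are denoted by $B_r(x)$, with $B_r=B_r(0)$, and balls of $\R\times\R^2$ by $\BB_r(t,x)$. The bound $M>0$ is fixed.

\begin{lemma}\label{lem:basic}
There is a compact convex set $Q\subset[0,n_1^*]\times[0,\infty)$ on which $n_1+n_2>0$, and a smooth extension of $F|_Q$ to $\R^2$, with the following properties.
\begin{itemize}
\item[(i)] $Q$ is invariant for \eqref{eqv} whenever $0\leq u\leq M$, both in the plane and in $\Omega$ with Neumann conditions.
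\item[(ii)] $\partial_2F_1\geq0$ on $\{n_1\geq0\}$ and $\partial_1F_2\geq0$ on $\{n_2\geq0\}$. In $Q$, these inequalities are strict where $n_1>0$, respectively $n_2>0$.
\item[(iii)] The zeros of $F$ in $Q$ are $0$, $v^*$ and an interior point $v^C\ll v^*$. The eigenvalues of $F'(0)$ and $F'(v^*)$ are negative, and $F'(v^C)$ has a positive eigenvalue with an eigenvector $\omega^C\gg0$.
\item[(iv)] There is a unique $c\in\R$ for which there exists $U:\R\to Q$ with
\[
cU'-U''=F(U),\qquad U'\gg0,\qquad U(-\infty)=0,\qquad U(+\infty)=v^*.
\]
\end{itemize}
\end{lemma}

From now on, we assume that
\begin{equation}\label{H}\tag{$\mathcal H$}
c>0\qquad\text{and}\qquad M>M_0:=\sup\{-f_2(n_1,n_2):\ n_1>0,\ n_2\geq0,\ f_1(n_1,n_2)=0\}.
\end{equation}
One has $M_0\leq d_2K$, because $N<K$ on the set above. The first condition can be checked as follows.

\begin{lemma}\label{lem:speed}
Let $z_-$ and $z_+$ be the minimum and the maximum over $p\in[0,1]$ of $\frac{d_1(1-p)+d_2p}{b_1(1-p)(1-s_hp)+b_2p}$. If $z_+<1$ and
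\[
\int_0^1p(1-p)\min_{z_-\leq z\leq z_+}\Big\{(1-z)^4\big[z(b_2-b_1+b_1s_hp)+d_1-d_2\big]\Big\}\,dp>0,
\]
then $c>0$. This is the case for the parameters of \cite[Table 1]{APSV}, namely $b_1=1/\eps$, $b_2=0.9/\eps$, $d_1=0.27$, $d_2=0.3$, $s_h=0.9$, for every $\eps\in(0,1]$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app}.

\paragraph{Interpretation.} Assumption \eqref{H} says that an established infection advances, and that the release rate is high enough to cross the threshold. If $M<M_0$, some constant state with $n_1>0$ is a supersolution for every control, and replacement is impossible.

\medskip

In what follows, a {\itshape solution} is a $Q$-valued solution of \eqref{eqv} with a measurable control $0\leq u\leq M$. It is {\itshape free} if $u=0$, and {\itshape entire} if it is defined on $\R\times\R^2$. The {\itshape mass} of a control is its space-time integral. The letter $L$ denotes a large constant depending only on the model. We use four standard facts.
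\begin{itemize}
\item {\itshape Comparison.} By (ii), for $v\in Q$, $w$ in a bounded set and $\{i,j\}=\{1,2\}$, the difference $F_i(w)-F_i(v)$ lies between $-L(|w_i-v_i|+(v_j-w_j)_+)$ and $L(|w_i-v_i|+(w_j-v_j)_+)$. Hence a solution can be compared with sub- and supersolutions that leave $Q$.
\item {\itshape Compactness.} By interior parabolic estimates, a sequence of solutions has a subsequence converging locally uniformly to a solution, the controls converging weakly-star. Free solutions converge in $C^1_{\rm loc}$.
\item {\itshape Localization.} If two solutions in the plane have the same initial data and controls in $B_R$, their difference is at most $Le^{Lt+|x|-R}$.
\item {\itshape Stability.} By (ii) and (iii), there are small vectors $\omega,\omega^*\gg0$ and $\gamma_0>0$ such that $F'(v)\omega\leq-\gamma_0\omega$ for $-\omega\leq v\leq\omega$, and $F'(v)\omega^*\leq-\gamma_0\omega^*$ for $-\omega^*\leq v-v^*\leq\omega^*$. Thus $e^{-\gamma_0t}\omega$ is a supersolution of the free system for $t\geq0$. Consequently, a free solution in the plane which is $\leq\omega$ on a time interval $(-\infty,t_0]$ vanishes identically. Likewise, an entire solution which is $\geq v^*-\omega^*$ is $\geq v^*$.
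\end{itemize}
We call a point $(t,x)$ {\itshape active} if $v(t,x)\ll\omega$ fails. The set of active points is closed.

\begin{lemma}\label{lem:quiet}
For every $\sigma>0$ there are $\kappa>0$ and $R\geq2$ with the following property. Let $v$ be a solution on $Z=[t-R,t]\times\overline B_R(x)$ whose control has mass at most $\kappa$ in $Z$. Then $v(t,x)\leq v^*+\sigma\one$. If moreover $Z$ contains no active point at times $\leq t-1$, then $v(t,x)\leq\sigma\one$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\kappa\to0$ and $R\to\infty$, centered at the origin. They converge to a free solution on $(-\infty,0]\times\R^2$. This limit is $\leq v^*$, since $n_2$ is a bounded subsolution of the logistic equation. In the second case, it is $\leq\omega$ for $t\leq-1$, and so it vanishes.
\end{proof}

We fix the pair $(\kappa_0,R_0)$ given by this lemma for some $\sigma$ with $\sigma\one\ll\omega$. An active point $(t,x)$ is a {\itshape root} if the mass of $u$ in $[t-R_0,t]\times\overline B_{R_0}(x)$ exceeds $\kappa_0$. For any other active point, this cylinder contains an active point at a time $\leq t-1$. We choose one and call it the {\itshape parent}. The successive parents of an active point form its {\itshape lineage}, which stops when it reaches a root.

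To build barriers, fix a smooth function $\varpi:\R\to(0,\infty)^2$ equal to $\omega$ on $(-\infty,-1]$ and to $\omega^*$ on $[1,\infty)$. Fix also a smooth function $\phi$ on $\R^2$ with $\phi(x)=|x|$ outside $B_1$ and $0\leq\phi\leq1$ in $B_1$.

\begin{lemma}\label{lem:barrier}
Let $c_-<c<c_+$. For every small $\sigma>0$ there are $\gamma,R_1>0$ such that, for all $a\in\R$, the functions
\[
w^\pm(t,x)=(U\pm\sigma\varpi)\big(a+c_\pm t\pm\phi(x)\big)
\]
satisfy $\pm\big(\partial_tw^\pm-\Delta w^\pm-F(w^\pm)\big)\geq\gamma\one$ at all times such that $|a+c_\pm t|\geq2R_1$.
\end{lemma}

\begin{proof}
The profile $W=U\pm\sigma\varpi$, as a function of $\xi\in\R$, satisfies
\[
\pm\big(c_\pm W'-W''-F(W)\big)=|c_\pm-c|\,U'+\sigma(c_\pm\varpi'-\varpi'')\pm\big(F(U)-F(W)\big).
\]
Outside a compact interval independent of $\sigma$, the second term vanishes and the third is $\geq\sigma\gamma_0\varpi$. On this interval, the first term is bounded below and the others are $O(\sigma)$. The sum is therefore $\geq2\gamma\one$ for some $\gamma>0$. Passing to $w^\pm$ adds an error bounded by $|W''|\,|1-|\nabla\phi|^2|+|W'|\,|\Delta\phi|$. For $R_1$ large, this is at most $\gamma$ when $|x|\geq R_1$. It is also at most $\gamma$ when $|x|\leq R_1$, since then $|\xi|\geq R_1$, and $W',W''$ vanish at infinity.
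\end{proof}

\begin{lemma}\label{lem:spread}
Let $0<c_-<c$ and $\delta>0$. There are $\sigma',R>0$ such that every solution on $[0,\tau]\times\overline B_{R+c_-\tau}$ with $v(0)\geq v^*-\sigma'\one$ on $\overline B_R$ satisfies $v(t,x)\geq v^*-\delta\one$ for $|x|\leq c_-t$, $0\leq t\leq\tau$.
\end{lemma}

\begin{proof}
Take $\sigma$ small and $a\geq2R_1$ large, so that $U-\sigma\varpi\geq v^*-\delta\one$ on $[a-1,\infty)$. Take $R>a$ so large that $(U-\sigma\varpi)(a-R)\leq0$, and take $\sigma'\one\leq\sigma\varpi$. Then $w^-\leq v$ on the parabolic boundary of $\{|x|\leq R+c_-t\}$, hence inside.
\end{proof}

\subsection{Criterion and admissible releases}

We keep the least square criterion of \cite{APSV,DHPV}. Set
\[
j=\frac12n_1^2+\frac12(n_2^*-n_2)_+^2,\qquad J(u)=\int_\Omega j(T,x)\,dx,
\]
where $(n_1,n_2)$ solves \eqref{sys}. On $Q$, one has $0\leq j\leq j_0:=\frac12\big((n_1^*)^2+(n_2^*)^2\big)$, and $j_0$ is the value at the wild state. The admissible set is
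\[
\boxed{\mathcal U_{\Omega,T,C}=\Big\{u\in L^\infty((0,T)\times\Omega):\ 0\leq u\leq M,\ \iint u\leq C\Big\},}
\]
and the problem is
\begin{equation}\label{P}\tag{$\mathcal P_{\rm space}$}
\boxed{\inf_{u\in\mathcal U_{\Omega,T,C}}J(u).}
\end{equation}
A minimizer exists, because this set is weakly-star compact and $J$ is continuous on it. We extend controls by zero. Solutions of \eqref{sys} are continued freely for $t>T$, and by $v=0$ for $t<0$.

\paragraph{Interpretation.} The number $1-J(u)/(j_0|\Omega|)\in[0,1]$ measures the fraction of the territory that is replaced at time $T$. Nothing is prescribed about the number, shape, position or duration of the releases.

\subsection{The price of an invasion}

\begin{definition}
A solution in the plane is {\itshape successful} if $j(t,\cdot)\to0$ locally uniformly as $t\to\infty$. The {\itshape price} $m(v_0)$ of a state $v_0\in C(\R^2;Q)$ is the infimum of the masses of the controls for which the solution issued from $v_0$ is successful. The {\itshape critical number} is $m^*=m(0)$.
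\end{definition}

Apply Lemma \ref{lem:spread} with $c_-=c/2$ and $\delta\one\leq\omega^*$, and denote the resulting constants by $\sigma_*,R_*$. A solution is successful if and only if
\begin{equation}\label{success}
v(t_1)\gg v^*-\sigma_*\one\quad\text{on }\overline B_{R_*}\quad\text{for some time }t_1 .
\end{equation}
Indeed, under \eqref{success}, every limit of time translates of $v$ is an entire solution $\geq v^*-\omega^*$, hence $\geq v^*$. The converse is clear.

Condition \eqref{success} is open. It follows that $m$ is upper semicontinuous for locally uniform convergence, and that compactly supported controls suffice in its definition. Moreover, $m$ is translation invariant, and every solution in the plane satisfies
\begin{equation}\label{dpp}
m(v(t_1))\leq\int_{t_1}^{t_2}\!\!\int_{\R^2}u+m(v(t_2))\qquad(t_1\leq t_2).
\end{equation}

Let us check that $0<m^*<\infty$. Starting from $0$ with mass at most $\kappa_0$, there is no root. There is then no active point, since its lineage would reach negative times. Hence $m^*\geq\kappa_0$. Starting from $0$ with $u\equiv M$, the solution is nondecreasing in time and converges to a constant state where $f_1=0$ and $f_2=-M$. As $M>M_0$, this state has $n_1=0$ and $n_2>n_2^*$. So \eqref{success} holds, and it still holds after a truncation of the control.

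The next result excludes any durable intermediate regime.

\begin{proposition}\label{prop:liouville}
If $V$ is a free entire solution and $\inf_{t\in\R}m(V(t))>0$, then $V\equiv0$.
\end{proposition}

\paragraph{Interpretation.} An infected population that maintains itself without help can be tipped into invasion, at a suitable time, by arbitrarily few additional mosquitoes.

\begin{proof}
Fix $\delta>0$, and let $\cK$ be the set of free entire solutions with $m(V(t))\geq\delta$ for all $t$. This set is invariant under space-time translations. It is compact in $C^1_{\rm loc}$, because $m$ is upper semicontinuous. We must show that $\cK\subset\{0\}$.

Let $V\in\cK$. If $n_1$ vanishes at a point, it vanishes identically by the strong maximum principle and uniqueness. Then $n_2$ is an entire solution of the logistic equation, bounded above and away from zero. Thus $V\equiv v^*$, whose price is $0$, and this is excluded. By compactness, $n_1$ is bounded below by a positive constant on $\cK$. In the same way, $n_2>0$ everywhere unless $V\equiv0$.

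\medskip\noindent{\itshape Step 1: perturbations of vanishing cost.}
Let $V\in\cK$, let $\sigma\to0$, and let $t_\sigma\to\infty$ with $t_\sigma=O(|\log\sigma|)$. Let $V^\sigma$ be the solution equal to $V$ at time $-t_\sigma$, with control $\sigma$ on $[-t_\sigma,1-t_\sigma]\times\R^2$ and $0$ afterwards. We claim that, for some $\nu>0$ independent of $\sigma$,
\begin{equation}\label{kick}
V^\sigma(1-t_\sigma)\geq V(1-t_\sigma)+\nu\sigma\one,
\end{equation}
and that every limit point $\widetilde V$ of $(V^\sigma)$ belongs to $\cK$ and satisfies $\widetilde V\geq V$.

The difference $w=V^\sigma-V$ is nonnegative. It is $O(\sigma)$ on $[-t_\sigma,1-t_\sigma]$, where it satisfies
\[
\partial_tw_2-\Delta w_2\geq-Lw_2+\sigma,\qquad \partial_tw_1-\Delta w_1\geq-Lw_1+\nu'w_2 .
\]
Here $\nu'>0$ by Lemma \ref{lem:basic}(ii) and the lower bound on $n_1$. This gives \eqref{kick}. Now cut off the control outside the disc of radius $t_\sigma^2$. By localization, this does not change the limit points. The mass becomes $\pi\sigma t_\sigma^4$, which tends to $0$. Hence $m(\widetilde V(t))\geq\delta$ for all $t$, by \eqref{dpp} and upper semicontinuity.

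\medskip\noindent{\itshape Step 2: a nonzero element of $\cK$ is never constant in space.}
Suppose that $V\in\cK\setminus\{0\}$ is constant in space at some time. We use backward uniqueness \cite{ESS}: a bounded vector function with $|\partial_tw-\Delta w|\leq L|w|$ on $[t_1,t_2]\times\R^2$ and $w(t_2)=0$ vanishes identically. Applied to $w=\nabla V$, together with forward uniqueness, it shows that $V$ depends only on $t$. Bounded orbits of a planar cooperative system are eventually monotone in both directions of time \cite[Chapter 3]{Smith}. So $V(t)$ tends to a zero of $F$ as $t\to-\infty$, and this zero belongs to $\cK$. It is not $0$, by stability, and it is not $v^*$. Hence $v^C\in\cK$.

Normalize $\omega^C\leq\one$. There are $\gamma_1,s_0>0$ such that $F(v^C+s\omega^C)\geq\gamma_1s\omega^C$ for $0\leq s\leq s_0$. Apply Step 1 to $v^C$, with $\nu\sigma e^{\gamma_1(t_\sigma-1)}=s_0$. We obtain $\widetilde V\in\cK$ with $\widetilde V(0)\geq v^C+s_0\omega^C$. The orbit of $v^C+s_0\omega^C$ increases to $v^*$, so $m(\widetilde V(0))=0$. This is a contradiction.

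\medskip\noindent{\itshape Step 3: a strict subsolution of the linearized system.}
For $V\in\cK$, let $\cS_t$ be the map from time $t$ to time $t+1$ of the system $\partial_t\psi-\Delta\psi=F'(V)\psi$. It preserves order. Set $g=(|\nabla V_1|,|\nabla V_2|)$ and
\[
\Gamma(V)=\big(\cS_0g(0)\big)(0)-g(1,0),\qquad \Theta(V)=\omega-(\cS_0\omega)(0).
\]
Both maps are continuous on $\cK$, and $\Theta(0)\gg0$. Since $\partial_eV$ solves the linearized system for every unit vector $e$, one has $\Gamma\geq0$.

We claim that $\Gamma(V)\gg0$ if $V\not\equiv0$. Suppose that $\Gamma_i(V)=0$, and choose $e$ with $\partial_eV_i(1,0)=g_i(1,0)$. The solution of the linearized system issued from $g(0)-\partial_eV(0)\geq0$ has its $i$-th component equal to zero at $(1,0)$. Both off-diagonal entries of $F'(V)$ are positive, so the strong maximum principle gives $g(0)=\partial_eV(0)$. Thus $V(0,x)$ is a nondecreasing function of $x\cdot e$. A limit of $V(\cdot,\cdot+ke)$ as $k\to\infty$ is then a nonzero element of $\cK$ which is constant in space at $t=0$. This contradicts Step 2.

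By compactness, for every small $\eps>0$ there is $\gamma>0$ such that $\Gamma+\eps\Theta\geq\gamma\one$ on $\cK$. By translation invariance, the functions $\varphi_l=g(l)-\eps\omega$ satisfy
\begin{equation}\label{growth}
\cS_l\varphi_l\geq\varphi_{l+1}+\gamma\one\quad\text{on }\R^2,\qquad l\in\mathbb Z .
\end{equation}
They also satisfy $|\varphi_l|\leq L$.

\medskip\noindent{\itshape Step 4: conclusion.}
Suppose that $\cK\not\subset\{0\}$, and choose $V\in\cK$ maximizing $(V_1+V_2)(0,0)$. Then $V\not\equiv0$. By Step 2, we can take $\eps$ so small that some component of $\varphi_{-1}$ is positive somewhere.

If $\psi$ solves the linearized system with $\psi(l)=\varphi_l$, then $V+s\psi$ solves the free system on $[l,l+1]$ up to an error $O(s^2)$. Let $\widehat V$ be a free solution with $\widehat V(l)\geq V(l)+s\varphi_l$. Comparison and \eqref{growth} give
\[
\widehat V(l+1)\geq V(l+1)+s\varphi_{l+1}+\big(s\gamma-O(s^2)\big)\one\geq V(l+1)+(1+\gamma')s\,\varphi_{l+1}
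\]
for $0<s\leq s_1$, where $\gamma'=\gamma/(2L)$ and $s_1>0$ does not depend on $l$.

For a large integer $k$, apply Step 1 with $t_\sigma=k+2$ and $\nu\sigma=Ls_1(1+\gamma')^{-k}$. Starting from \eqref{kick} and iterating $k$ times, we get $V^\sigma(-1)\geq V(-1)+s_1\varphi_{-1}$. In the limit we obtain $\widetilde V\in\cK$ with $\widetilde V\geq V$ and $\widetilde V(-1)\neq V(-1)$. By the strong maximum principle, $(\widetilde V_1+\widetilde V_2)(0,0)>(V_1+V_2)(0,0)$. This contradicts the choice of $V$.
\end{proof}

\begin{lemma}\label{lem:subcritical}
Let $v$ be an entire solution whose control has mass less than $m^*$, and such that $v\leq\omega$ for $t\leq t_0$. Then $v(t,\cdot)\to0$ uniformly as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $v^k$ be the solution with the same control and with $v^k(-k)=0$. On $[-k,t_0]$, the difference $v-v^k\geq0$ solves a linear cooperative system of which $e^{-\gamma_0(t+k)}\omega$ is a supersolution. Hence $v^k(t)\to v(t)$ for $t\leq t_0$, and then for all $t$. By \eqref{dpp} and upper semicontinuity, $m(v(t))\geq m^*-\iint u>0$ for all $t$. If $t_k\to+\infty$, every limit of $v(t_k+\cdot,x_k+\cdot)$ is a free entire solution with the same lower bound on its price. It vanishes by Proposition \ref{prop:liouville}.
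\end{proof}

\section{Analysis of Problem \texorpdfstring{\eqref{P}}{Pspace}}\label{sec:analysis}

\subsection{Structure of optimal releases}

The function $\Phi$ defined in \eqref{Phi} is concave. It equals $\rho$ on $[0,\rho_p]$, increases strictly on $[0,\rho_c]$, and equals $1$ on $[\rho_c,\infty)$. For $\rho\in[\rho_p,\rho_c]$, the minimum is attained at the angle $\alpha$ such that
\begin{equation}\label{alpha}
\rho=\frac{\pi}{2\sqrt3\cos^2\alpha}.
\end{equation}

The {\itshape hexagonal lattice of spacing $d$} is the lattice generated by two vectors of length $d$ at an angle $\pi/3$. Its Voronoi cells are regular hexagons. For $d=2\cos\alpha$ a cell has area $2\sqrt3\cos^2\alpha$, and the concentric unit disc covers a part of area $\pi-6\alpha+6\sin\alpha\cos\alpha$. It follows that, for every $\rho$, {\itshape $\Phi(\rho)$ is the fraction of the plane covered by unit discs centered on a hexagonal lattice with cells of area $\pi/\rho$}.

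Given a finite set $X\subset\R^2$, we say that $x\in X$ is {\itshape $(d,R,\delta)$-hexagonal} if there is a hexagonal lattice $\mathcal L\ni x$ of spacing $d$ with two properties. Every point of $X\cap B_R(x)$ is within $\delta$ of $\mathcal L$, and every point of $\mathcal L\cap B_R(x)$ is within $\delta$ of exactly one point of $X$.

\begin{theorem}\label{thm:main}
Assume \eqref{bist} and \eqref{H}. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and consider Problem \eqref{P} with data $\Omega_k=\lambda_k\Omega$, $T_k$, $C_k$ and criterion $J_k$. Suppose that
\[
T_k\to\infty,\qquad \frac{\lambda_k}{T_k}\to\infty,\qquad \frac{C_k}{m^*}\cdot\frac{\pi c^2T_k^2}{|\Omega_k|}\to\rho\in(0,\infty).
\]
\begin{itemize}
\item[(i)] The optimal value satisfies
\[
\lim_{k\to\infty}\ \frac{\min J_k}{j_0|\Omega_k|}=1-\Phi(\rho).
\]
\item[(ii)] Let $\rho\leq\rho_c$, and let $u_k$ be admissible with $J_k(u_k)\leq\min J_k+o(|\Omega_k|)$. Let $r_k\leq\sqrt{T_k}$ tend to infinity, as slowly as one wishes. Then there are $P_k\sim C_k/m^*$ disjoint balls $\BB_{r_k}(t_i,x_i)$, with $t_i\geq0$, such that
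\[
\max_i\Big|\iint_{\BB_{r_k}(t_i,x_i)}u_k-m^*\Big|\to0\qquad\text{and}\qquad\max_i\frac{t_i}{T_k}\to0 .
\]
In particular, the mass released outside these balls is $o(C_k)$.
\item[(iii)] If moreover $\rho_p<\rho\leq\rho_c$, let $\alpha$ be given by \eqref{alpha}. For all $R,\delta>0$ with $\delta<1/2$, all but $o(P_k)$ of the points $x_i/(cT_k)$ are $(2\cos\alpha,R,\delta)$-hexagonal.
\end{itemize}
\end{theorem}

\paragraph{Interpretation.} The best strategy is to release as many critical packets as the stock allows, at once, and then to wait. While $\rho<\rho_p$, it is enough to keep the packets $2cT$ apart. Beyond this value the invaded discs must overlap, and the hexagonal arrangement is forced. Complete replacement is reached at $\rho=\rho_c$, that is with
\[
C\sim\frac{2}{3\sqrt3}\,\frac{m^*|\Omega|}{c^2T^2}\quad\text{mosquitoes, at sites }\sqrt3\,cT\text{ apart}.
\]
Doubling the horizon thus divides the required stock by four. Three quarters of this stock already replace $90.7\%$ of the territory. A square grid needs $3\sqrt3/4\simeq1.30$ times more mosquitoes for complete replacement. For $\rho>\rho_c$ there is spare stock, and near-optimality no longer forces any structure.

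\medskip

In practice, densely inhabited districts matter more than others. This can be taken into account explicitly.

\begin{corollary}\label{cor:weight}
In the setting of Theorem \ref{thm:main}, let $w$ be continuous and positive on $\overline\Omega$, and set $J_k^w(u)=\int_{\Omega_k}w(x/\lambda_k)\,j(T_k,x)\,dx$. Then
\[
\lim_{k\to\infty}\frac{\min J_k^w}{j_0\lambda_k^2}=\min\Big\{\int_\Omega w\,\big(1-\Phi(\varrho)\big):\ \varrho\geq0,\ \int_\Omega\varrho\leq\rho|\Omega|\Big\}.
\]
If $\rho<\rho_c$, there is $\Lambda>0$ such that an optimal $\varrho$ vanishes where $w<\Lambda$. Where $w>\Lambda$, it corresponds to critical packets on a hexagonal lattice of local spacing
\[
2cT_k\cos\Big(\frac\pi6\Big(1-\frac{\Lambda}{w}\Big)\Big).
\]
\end{corollary}

The proofs rest on two independent results, to which the next two subsections are devoted.

\subsection{Where replacement can occur}

\begin{proposition}\label{prop:cone}
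For all $\eps\in(0,c)$ and $A>0$, there is $r>0$ with the following property. Let $T\geq r^2$. Let $v$ be a solution on $\R\times B_{2cT}(x_0)$ which vanishes for $t\leq0$, and whose control is supported in $\{0\leq t\leq T\}$ and has mass at most $A$. If $|v(T,x_0)|>\eps$, then
\begin{itemize}
\item[(a)] either $\iint_{\BB_r(T,x_0)}u\geq1/r$,
\item[(b)] or there is a point $(t,x)$ with $t\geq0$ such that
\[
|x-x_0|\leq c(T-t)+\eps T\qquad\text{and}\qquad\iint_{\BB_r(t,x)}u\geq m^*-\eps .
\]
\end{itemize}
\end{proposition}

\paragraph{Interpretation.} Alternative (a) is a last-minute release, whose effect is only local. Apart from it, replacement always originates from a nearly critical packet and travels at speed $c$. The radius $r$ of the packet does not depend on $T$.

\begin{proof}
Suppose not. For each $k$, let $(v_k,u_k,T_k)$ be a counterexample with $r=k$ and $x_0=0$. Let $\mu_k$ be the image of the measure $u_k\,dt\,dx$ under $(t,x)\mapsto(t,x)/T_k$. Up to a subsequence, $\mu_k$ converges vaguely in $\R\times B_{2c}$ to a measure $\mu$ of mass at most $A$. We denote the rescaled variables by $(s,y)$.

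Let $\cA\subset\R\times B_{2c}$ be the set of limits, along subsequences, of points $q_k/T_k$ with $q_k$ active for $v_k$. Let $\cA^\infty\subset\cA$ be the set of such limits for which the distance from $q_k$ to the roots of $v_k$ tends to infinity. Both sets are relatively closed and lie in $\{s\geq0\}$. Every point of $\cA\setminus\cA^\infty$ is an atom of $\mu$ of mass at least $\kappa_0$.

Since (a) fails, the translates $v_k(T_k+\cdot,\cdot)$ converge, up to a subsequence, to a nonzero free entire solution. By stability, this limit is not everywhere $\leq\omega$. So $v_k$ has an active point at bounded distance from $(T_k,0)$, whereas the roots escape from that point. Therefore $(1,0)\in\cA^\infty$.

Set $c'=c+\eps/2$, and fix $c_+\in(c,c')$. A {\itshape cone} with vertex $(s,y)$ is a set
\[
\{(s',y'):\ s_1\leq s'\leq s,\ |y'-y|\leq c_+(s-s')\}\subset\R\times B_{2c},\qquad s_1<s .
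\]
Its {\itshape base} is its section at time $s_1$.

\medskip\noindent{\itshape Step 1: small masses do not accelerate the front.}
We show that there is $\kappa\in(0,\kappa_0]$ with the following property: if a cone has $\mu$-measure less than $\kappa$ and its base does not meet $\cA$, then its vertex is not in $\cA$.

Take $\sigma\leq1/4$ and $\gamma$ as in Lemma \ref{lem:barrier}, and $\sigma'>0$ with $2\sigma'\one\leq\sigma\varpi$. Choose $\kappa$ smaller than the constant given by Lemma \ref{lem:quiet} for $\sigma'$. We also require that $\bar z=\sqrt{M\kappa/\pi}$ satisfy $(L+1)\bar z\leq\gamma$ and $\bar z\,e_2\leq\omega/4$.

Let $(s,y)$ be the vertex and $s_1$ the base time. For $d>0$, consider the larger cone $\mathcal C$ with vertex $(s+2d,y)$ and base time $s_1$. If $d$ is small, a neighbourhood of $\mathcal C$ has $\mu$-measure less than $\kappa$, and a neighbourhood of its base does not meet $\cA$. By Lemma \ref{lem:quiet}, for $k$ large,
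\[
v_k\leq v^*+\sigma'\one\ \text{ in }T_k\mathcal C,\qquad v_k\leq\sigma'\one\ \text{ on the base of }T_k\mathcal C .
\]
Let $z$ solve $\partial_tz-\Delta z+z=u_k\,\mathbf{1}_{T_k\mathcal C}$ in the plane, with $z=0$ for $t\leq0$. The heat kernel has integral $1$ and is at most $1/(4\pi t)$. Hence $0\leq z\leq M\tau+\kappa/(4\pi\tau)$ for every $\tau>0$, that is $0\leq z\leq\bar z$. Define
\[
w=(U+\sigma\varpi)(\xi)+z\,e_2,\qquad \xi=c_+\Big(t-\big(s+\tfrac32d\big)T_k\Big)+\phi(x-T_ky).
\]
By Lemma \ref{lem:barrier} and the choice of $\bar z$, $w$ is a supersolution of \eqref{eqv}, with control $u_k$, in $T_k\mathcal C\cap\{t\leq(s+d)T_k\}$. On the base, $w\geq\sigma\varpi\geq v_k$. On the lateral boundary, $\xi=c_+dT_k/2\to\infty$, so that $w\geq v^*+\sigma'\one\geq v_k$. Thus $v_k\leq w$. In $T_k$ times a small neighbourhood of $(s,y)$, $\xi$ tends uniformly to $-\infty$, and so $w\ll\omega$. This proves that $(s,y)\notin\cA$.

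Let $H$ be the finite set of atoms of $\mu$ of mass at least $\kappa$. We deduce that
\begin{equation}\label{trace}
\text{every cone with vertex in $\cA$ meets $H$, or its base meets $\cA$.}
\end{equation}
Indeed, take an earliest point of $\cA$ in the cone. If it were neither in $H$ nor on the base, a short cone with this vertex would contradict what we have just proved.

\medskip\noindent{\itshape Step 2: the origin of the invasion.}
Let $p_0=(s_0,y_0)$ be an earliest point of $\cA^\infty$ in the set $\{s\leq1,\ |y|\leq c'(1-s)\}$. Choose $h>0$ so small that $p_0$ is the only possible point of $H$ in $[s_0-h,s_0+h]\times\overline B_{c'h}(y_0)$. The disc $\{s_0-h\}\times\overline B_{c'h}(y_0)$ meets neither $\cA^\infty$ nor $H$, so it does not meet $\cA$.

If $q\in\cA$ is close to $p_0$, the cone with vertex $q$ and base time $s_0-h$ has its base in this disc, because $c_+<c'$. By \eqref{trace}, it contains $p_0$. Hence, for $h'>0$ small, the cylinder $Z=[s_0-h',s_0+h']\times\overline B_{2c_+h'}(y_0)$ satisfies
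\begin{equation}\label{forward}
\cA\cap Z\subset\{|y-y_0|\leq c_+(s-s_0)\}.
\end{equation}
For $k$ large, the active points in $T_kZ$ are therefore at distance of order $T_k$ from the bottom and from the lateral side of $T_kZ$. Their lineages stay in $T_kZ$ and end at roots.

\medskip\noindent{\itshape Step 3: extraction of a packet.}
We pass to subsequences without mention. There are active points $q_k$ with $q_k/T_k\to p_0$ whose distance to the roots tends to infinity. The number of steps in their lineages tends to infinity.

Choose a maximal $4R_0$-separated family $a_k^1,\dots,a_k^I$ of roots in $T_kZ$. The associated cylinders are disjoint, so $I\leq A/\kappa_0$, and we may assume that $I$ is fixed. Let $\ell_k^i$ be the largest number of steps of a lineage in $T_kZ$ ending in $\BB_{4R_0}(a_k^i)$. We may assume that each sequence $(\ell_k^i)_k$ is bounded or tends to infinity. In the second case we call the index $i$ {\itshape long}. The lineage of $q_k$ shows that there is a long index.

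Among the long indices, choose one for which the time of $a_k^i$ is smallest, and write $a_k$ for this root. Its time exceeds that of $q_k$ by at most $4R_0$. By \eqref{forward}, $a_k/T_k\to p_0$. The translates $(v_k,u_k)(a_k+\cdot)$ thus converge to an entire solution $v$, with a control $u$.

An active point of $T_kZ$ which precedes $a_k$ by more than $4R_0$ in time has its root in a ball whose index is not long. All such points lie in at most $I$ balls of a fixed radius. After translation, each of these balls converges or escapes to infinity. Hence $v\leq\omega$ for all sufficiently negative times.

On the other hand, arbitrarily long lineages end in $\BB_{4R_0}(a_k)$. Their steps are bounded, and each step lasts at least one unit of time. In the limit, $v$ has active points at arbitrarily large times. By Lemma \ref{lem:subcritical}, the mass of $u$ is at least $m^*$.

It follows that $\iint_{\BB_k(a_k)}u_k\geq m^*-\eps$ for $k$ large. Since $a_k/T_k\to p_0$ and $|y_0|\leq c(1-s_0)+\eps/2$, the point $a_k$ satisfies (b). This is a contradiction.
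\end{proof}

\subsection{Partial coverings by discs}

The upper bound in the next lemma is that of L.~Fejes T\'oth \cite{FT}. We give a direct proof, which also provides the form of stability that we need, including at the endpoint $\rho_c$. General position means that no three points are collinear and no four are cocircular.

\begin{lemma}\label{lem:discs}
Let $X_k\subset\R^2$ be sets of $P_k$ points in general position. Let $\rho>0$ and $S_k\to\infty$, and assume that
\[
|X_k+B_2|\leq(1+o(1))S_k,\qquad \pi P_k\leq(\rho+o(1))S_k .
\]
Then $\limsup|X_k+B_1|/S_k\leq\Phi(\rho)$.

If $|X_k+B_1|/S_k\to\Phi(\rho)$ and $\rho\leq\rho_c$, then $\pi P_k/S_k\to\rho$. If in addition $\rho>\rho_p$ and $\alpha$ is given by \eqref{alpha}, then for all $R>0$ and $\delta\in(0,1/2)$, all but $o(P_k)$ points of $X_k$ are $(2\cos\alpha,R,\delta)$-hexagonal.
\end{lemma}

\begin{proof}
{\itshape Step 1: an inequality with a remainder.}
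For $\theta\in(0,\pi/6)$, set
\[
h_\theta=\cos\theta,\qquad r_+=\frac{2}{\sqrt3}\cos\theta>1,\qquad \beta=\sqrt3\tan\theta\in(0,1).
\]
Thus $h_\theta$ and $r_+$ are the inradius and the circumradius of a regular hexagon. Since $\beta r_+^2=\frac2{\sqrt3}\sin2\theta<1$, we can define $r_->0$ by $\beta r_+^2+(1-\beta)r_-^2=1$. Let
\[
\chi(r)=\big(\min(r,1)^2-1+\beta(r_+^2-r^2)\big)_+,\qquad G(h)=\int_0^{\pi/2}\chi\Big(\frac{h}{\cos\varphi}\Big)\,d\varphi .
\]
The function $\chi$ is positive exactly on $(r_-,r_+)$. This interval contains $h_\theta$, because $\chi(h_\theta)=\beta(1-\beta)r_+^2/4$. As a function of $r^2$, $\chi$ has slope $1-\beta$ on $(r_-^2,1)$ and slope $-\beta$ on $(1,r_+^2)$. Differentiating under the integral gives
\begin{equation}\label{Gprime}
G'(h)=2\Big[\sqrt{(1-h^2)_+}-\beta\sqrt{(r_+^2-h^2)_+}-(1-\beta)\sqrt{(r_-^2-h^2)_+}\Big].
\end{equation}
For $0<h<r_-$, this is positive by concavity of the square root. On $[r_-,1]$, it has the sign of $\frac{1-h^2}{r_+^2-h^2}-\beta^2$, which is decreasing and vanishes at $h_\theta$. Hence $G$ increases strictly on $[0,h_\theta]$, decreases strictly on $[h_\theta,r_+]$, and vanishes afterwards.

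Let $\mathcal V$ be the Voronoi cell of a point $x\in X_k$, with radial function $r(\varphi)\in(0,\infty]$ about $x$. Then
\begin{align*}
|\mathcal V\cap B_1(x)|-\beta|\mathcal V\cap B_{r_+}(x)|
&=\frac12\int_0^{2\pi}\big[\min(r,1)^2-\beta\min(r,r_+)^2\big]\,d\varphi\\
&\leq\pi(1-\beta r_+^2)+\frac12\int_0^{2\pi}\chi(r)\,d\varphi\\
&\leq\pi(1-\beta r_+^2)+\sum_{\text{sides of }\mathcal V}G(h),
\end{align*}
where $h$ is the distance from $x$ to the line containing the side. Equality holds for the regular hexagon of inradius $h_\theta$ centered at $x$, and the left-hand side is then $\pi-6\theta$.

The sides correspond to the edges $e$ of the Delaunay triangulation of $X_k$, with $h=|e|/2$. By Euler's formula there are $3P_k-3-b_k$ edges, where $b_k$ is the number of points on the boundary of the convex hull. Summing over the cells, we obtain
\begin{equation}\label{geo}
|X_k+B_1|\leq\beta\,|X_k+B_{r_+}|+(\pi-6\theta)P_k-2D_k,
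\end{equation}
where $D_k=3P_kG(h_\theta)-\sum_eG(|e|/2)\geq0$. Optimizing over $\theta$ proves the first assertion. The second follows, because $\Phi$ is strictly increasing on $[0,\rho_c]$.

\medskip\noindent{\itshape Step 2: almost all edges have the right length.}
Assume now that $|X_k+B_1|/S_k\to\Phi(\rho)$ and $\rho_p<\rho\leq\rho_c$. Fix $\eta\in(0,1/10)$. Call an edge {\itshape good} if $\big||e|/2-\cos\alpha\big|\leq\eta$, and let $E_k$ be the number of good edges. If $|h_\theta-\cos\alpha|<\eta$, then
\[
D_k\geq(3P_k-E_k)\,g_\theta,\qquad g_\theta=G(h_\theta)-\max_\pm G(\cos\alpha\pm\eta)>0 .
\]
By \eqref{geo},
\begin{equation}\label{deficit}
2g_\theta\limsup_{k\to\infty}\frac{3P_k-E_k}{S_k}\leq\sqrt3\tan\theta+\Big(1-\frac{6\theta}\pi\Big)\rho-\Phi(\rho).
\end{equation}
If $\rho<\rho_c$, take $\theta=\alpha$, for which the right-hand side vanishes.

If $\rho=\rho_c$, take $\theta=\pi/6-\tau$ and let $\tau\to0$. The right-hand side of \eqref{deficit} is $O(\tau^2)$. Moreover $1-\beta\sim4\tau/\sqrt3$, $r_+^2-1\sim2\tau/\sqrt3$ and $r_-^2\to1/2$. By \eqref{Gprime},
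\[
\frac{G'(h)}{1-\beta}\to\frac{3-4h^2}{2\sqrt{1-h^2}}\qquad\text{uniformly for }\Big|h-\frac{\sqrt3}2\Big|\leq\eta .
\]
So $g_\theta/\tau$ is bounded below by a positive constant. In both cases we conclude that $E_k=3P_k-o(P_k)$.

\medskip\noindent{\itshape Step 3: from edges to lattice patches.}
By Step 2, both $b_k$ and the number of bad edges are $o(P_k)$. Call a point {\itshape regular} if it is interior to the convex hull and all triangles containing it have three good edges. There are $o(P_k)$ irregular points. For $\eta$ small, the triangles around a regular point are nearly equilateral, so there are exactly six of them. The sum of all degrees is at most $6P_k$. Hence the sum of the degrees of the irregular points is at most six times their number.

For each fixed $l$, it follows that only $o(P_k)$ points lie within graph distance $l$ of an irregular point. Around any other point, the triangles up to graph distance $l$ are within $O_l(\eta)$ of a patch of a hexagonal lattice of spacing $2\cos\alpha$. They cover a disc of radius at least $l$ about this point, and that disc contains no point of $X_k$ other than their vertices. It remains to take $l>R+1$, and then $\eta$ small.
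\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We often drop the index $k$. Since $\lambda_k/T_k\to\infty$, the set of points at distance $O(T)$ from $\partial\Omega_k$ has area $o(|\Omega_k|)$. Note also that $C_k=O(|\Omega_k|/T^2)$.

\medskip\noindent{\itshape Step 1: upper bound.}
Fix $\delta>0$ and $c_-\in(0,c)$, and let $\sigma',R$ be given by Lemma \ref{lem:spread}. Choose a compactly supported control $u^0$ of mass at most $m^*+\delta$ which is successful in the plane, starting from $0$. At some time $t_1$, its solution is $\gg v^*-\sigma'\one$ on $\overline B_R$.

Take a hexagonal lattice with cells of area $(m^*+\delta)|\Omega_k|/C_k$. Keep the sites $x$ such that $\Omega_k$ contains both the cell of $x$ and $B_{2cT}(x)$, and place a translate of $u^0$ at each of them. The spacing is of order $T$, so the supports are disjoint and the control is admissible for $k$ large.

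By compactness and uniqueness, the solution seen from any site converges to the solution in the plane driven by $u^0$, uniformly with respect to the site. Lemma \ref{lem:spread} therefore applies from time $t_1$. It gives $j(T,\cdot)\leq\delta^2$ on the discs of radius $c_-(T-t_1)$ centered at the sites. Elsewhere $j\leq j_0$. Hence
\[
\limsup_{k\to\infty}\frac{\min J_k}{j_0|\Omega_k|}\leq1-\Phi\Big(\rho\,\frac{c_-^2}{c^2}\,\frac{m^*}{m^*+\delta}\Big)+\frac{\delta^2}{j_0}.
\]
We then let $\delta\to0$ and $c_-\to c$.

\medskip\noindent{\itshape Step 2: lower bound.}
Let $u_k$ be any admissible controls, and let $r_k\to\infty$ with $r_k\leq\sqrt{T_k}$. Choose $\eps_k\to0$ and $A_k\to\infty$ so slowly that the radius given by Proposition \ref{prop:cone} for $(\eps_k,A_k)$ is at most $r_k$. Alternatives (a) and (b) remain true when $r$ is increased to $r_k$.

We discard three sets of points $x_0\in\Omega_k$:
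\begin{itemize}
\item those within distance $2cT$ of the boundary;
\item those for which the mass in $(0,T)\times B_{2cT}(x_0)$ exceeds $A_k$;
\item those for which the mass in $\BB_{r_k}(T,x_0)$ is at least $1/r_k$.
\end{itemize}
By Fubini's theorem, the last two sets have area at most $4\pi c^2T^2C_k/A_k$ and $\pi r_k^3C_k$. The discarded area is thus $o(|\Omega_k|)$.

Consider the points $(t,x)\in[0,\infty)\times\Omega_k$ such that the mass in $\BB_{r_k}(t,x)$ is at least $m^*-\eps_k$. Choose a maximal $3r_k$-separated family $(t_i,x_i)_{i\leq P_k}$ among them. After an arbitrarily small displacement, the $x_i$ are distinct and in general position, and the balls $\BB_{r_k}(t_i,x_i)$ are disjoint and carry mass at least $m^*-2\eps_k$. In particular
\begin{equation}\label{count}
P_k\leq\frac{C_k}{m^*-2\eps_k}.
\end{equation}
By Proposition \ref{prop:cone}, there is $\eps_k'\to0$ such that $|v(T,x_0)|\leq\eps_k$ at every remaining point $x_0$ outside
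\[
\mathcal D_k=\bigcup_iB_{c(T-t_i)+\eps'_kT}(x_i),
\]
where a disc of nonpositive radius is empty. Therefore
\begin{equation}\label{lower}
J_k(u_k)\geq j_0\big(|\Omega_k|-|\mathcal D_k|\big)-o(|\Omega_k|).
\end{equation}
Take $(c+\eps_k')T$ as the unit of length. Let $X_k$ be the set of the $x_i$, and $S_k$ the area of $\Omega_k$, in this unit. Then $\mathcal D_k\subset X_k+B_1$, and the assumptions of Lemma \ref{lem:discs} hold by \eqref{count}. That lemma and \eqref{lower} complete the proof of (i).

\medskip\noindent{\itshape Step 3: structure.}
Assume now that $u_k$ is as in (ii), and keep the same unit of length. By (i), \eqref{lower} and Lemma \ref{lem:discs},
\begin{equation}\label{tight}
|\mathcal D_k|=\Phi(\rho)S_k+o(S_k),\qquad |X_k+B_1|=\Phi(\rho)S_k+o(S_k).
\end{equation}
The lemma then gives $P_k\sim C_k/m^*$, and also the hexagonal structure of $X_k$ when $\rho>\rho_p$. Each ball carries at least $m^*-2\eps_k$, and together they carry at most $C_k$. So all but $o(P_k)$ of them carry $m^*+o(1)$.

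Fix $\tau\in(0,1)$, and call the index $i$ {\itshape late} if $t_i\geq\tau T$. The disc of a late index in $\mathcal D_k$ has radius at most $1-\tau+o(1)$. We claim that there are $o(P_k)$ late indices. If $\rho\leq\rho_p$, this follows from \eqref{tight}, which reads $|\mathcal D_k|\sim\pi P_k$.

If $\rho>\rho_p$, consider first an exact hexagonal lattice of spacing $2\cos\alpha$. Its cells have circumradius $r_+\geq1$. Let $y$ be the point at distance $s=1-\tau/2$ from a site, in the direction of a vertex of its cell. The squared distance from $y$ to the other sites is at least
\[
s^2-3r_+s+3r_+^2\geq1+(1-s)(3r_+-1-s)>1 .
\]
Hence there are $\eta,\delta>0$, depending only on $\tau$, with the following property for $k$ large. If $i$ is late and $x_i$ is $(2\cos\alpha,3,\delta)$-hexagonal, then $B_1(x_i)$ contains a disc of radius $\eta$ which meets neither $\mathcal D_k$ nor any other $B_1(x_l)$. These small discs are disjoint and lie in $(X_k+B_1)\setminus\mathcal D_k$. By \eqref{tight}, there are $o(P_k)$ of them. This proves the claim.

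Finally, we let $\tau$ tend slowly to $0$, and remove the $o(P_k)$ indices which are late or whose mass is not $m^*+o(1)$. This gives (ii). The hexagonal points are uniformly separated, so each removal affects a bounded number of them. Changing the unit of length to $cT$ is harmless, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weight}]
In the limit problem we may impose $\varrho\leq\rho_c$. A minimizer then exists by concavity of $\Phi$. For the upper bound, approximate it in $L^1$ by an admissible function which is constant on each of finitely many squares inside $\Omega$ and zero elsewhere. Then perform Step 1 above in each dilated square.

For the lower bound, take the sites $x_i$ of Step 2. By \eqref{count}, the measures $\pi c^2T_k^2\lambda_k^{-2}\sum_i\delta_{x_i/\lambda_k}$ converge, up to a subsequence, to a measure $\zeta$ of mass at most $\rho|\Omega|$. Choose a fine square grid whose lines are $\zeta$-negligible. For a square $q\subset\Omega$ of the grid, apply Lemma \ref{lem:discs} to the sites within distance $2cT_k$ of $\lambda_kq$. It shows that $\mathcal D_k$ covers at most a fraction $\Phi(\zeta(q)/|q|)+o(1)$ of $\lambda_kq$. The function equal to $\zeta(q)/|q|$ on each such square, and to $0$ elsewhere, is admissible in the limit problem. Summing over the squares and refining the grid gives the lower bound.

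The function $\Phi$ is $C^1$, with $\Phi'=1$ on $[0,\rho_p]$ and $\Phi'=1-6\alpha/\pi$ on $[\rho_p,\rho_c]$. The optimality conditions give $\Lambda\geq0$ such that $w\Phi'(\varrho)\leq\Lambda$, with equality where $\varrho>0$. If $\rho<\rho_c$, then $\Lambda>0$. Thus $\varrho=0$ where $w<\Lambda$, and $\alpha=\frac\pi6(1-\Lambda/w)$ where $w>\Lambda$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Over a large territory and a long horizon, the spatial release problem separates into two parts. The biology enters only through the speed $c$ and the critical number $m^*$. The rest is a covering problem, whose solution is hexagonal. Several questions remain open.

\paragraph{The critical packet.} The constant $m^*$ is defined by a control problem in the plane which has no horizon and no boundary. We do not know its value, nor whether a cheapest packet is radially symmetric.

\paragraph{Finite horizons and small territories.} Our proof uses compactness and gives no rate of convergence. The time needed to leave the threshold and the curvature of the fronts suggest a relative correction of order $(\log T)/T$. When $\Omega$ has a diameter comparable with $cT$, packets placed on the boundary should be cheaper than interior ones, and should change the optimal pattern.

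\paragraph{Limited production rate.} If the total flux $\int_\Omega u(t,x)\,dx$ is bounded by a quantity of order $C/T$, the packets cannot all be released at the beginning. Proposition \ref{prop:cone} still applies. It leads to a covering problem by discs of unequal radii, which we have not solved.

\appendix

\section{Proofs of Lemmas \ref{lem:basic} and \ref{lem:speed}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
For $a\in(0,1)$,
\[
\frac{af_1+f_2}{N}=a(1-p)\Big[b_1(1-s_hp)\Big(1-\frac NK\Big)-d_1\Big]+p\Big[b_2\Big(1-\frac NK\Big)-d_2\Big].
\]
At $N=0$, the second bracket is positive, and so is the first one for $p$ near $0$. For $a$ small, the whole expression is therefore positive for all $p\in[0,1]$ and all small $N$. Set $\ell=an_1+n_2$. There is $\ell_0\in(0,K)$ such that $af_1+f_2>0$ at all points of the quadrant where $0<\ell\leq\ell_0$; we take $\ell_0<\min(an_1^*,n_2^*)$. Choose $\bar n>n_2^*$ with $f_2(0,\bar n)\leq-M$, and let $Q$ be the set described by
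\[
0\leq n_1\leq n_1^*,\qquad0\leq n_2\leq\bar n,\qquad\ell\geq\ell_0 .
\]

Let $\psi$ be a smooth positive function on $\R$ with $0\leq\psi'\leq1$ and $\psi(N)=N$ for $N\geq\ell_0$. Then $\psi(N)\geq N$. We replace $p$ by $n_2/\psi(N)$ in $f_1$, and we add $\psi(N)-N$ to $f_2$. This changes nothing on $Q$, where $N\geq\ell\geq\ell_0$. After this change, $af_1+f_2>0$ on the whole triangle $\{n_1,n_2\geq0,\ \ell\leq\ell_0\}$, origin included.

For $N\geq\ell_0$,
\[
\partial_{n_2}f_1=-b_1(1-p)\Big[s_h(1-p)+(1-s_h)\frac NK\Big],\qquad\partial_{n_1}f_2=-\frac{b_2n_2}K .
\]
For $N\leq\ell_0$ and $n_1\geq0$, the quotient $n_2/\psi(N)$ is at most $1$ and is nondecreasing in $n_2$. So $\partial_{n_2}f_1\leq0$ there as well. The term added to $f_2$ is nonincreasing in $n_1$. This proves (ii). The field $(f_1,f_2+u)$ points into $Q$, or is tangent to it, along each side. Since both species have the same diffusivity, the maximum principle gives (i).

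The zeros of $(f_1,f_2)$ and the Jacobian matrices at $(n_1^*,0)$ and $(0,n_2^*)$ are computed in \cite[Lemma 1 and Appendix A]{APSV}. These two matrices are triangular, with negative diagonal entries by \eqref{bist}. At the coexistence state, $N=n_2^*<n_1^*$, and the Jacobian determinant equals $-b_1b_2s_hn_1n_2(1-N/K)/(KN)<0$. The Perron--Frobenius theorem completes the proof of (iii).

For (iv), we use the following theorem \cite[Chapter 3]{VVV}; see also \cite{FZ}. Let $F$ be a smooth cooperative field on a box $[0,v^*]$, with finitely many zeros there, including $0$ and $v^*$. Assume that the eigenvalues of $F'(0)$ and $F'(v^*)$ have negative real parts. Assume also that, at every other zero, $F'$ is irreducible and has an eigenvalue with positive real part. Then there is a monotone travelling wave joining $0$ to $v^*$, and its speed is unique.

The modified field satisfies these assumptions, its only other zero being $v^C$. Along the wave, $c\ell'-\ell''=af_1+f_2$, so $\ell$ has no minimum with value $\leq\ell_0$. Thus $U$ takes its values in $Q$. The strong maximum principle, applied to each component of $U'$, gives $U'\gg0$.
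\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
Along the front, $p$ increases from $0$ to $1$. With $z=1-N/K$, one has
\[
cN'-N''=N\Big(z\big[b_1(1-p)(1-s_hp)+b_2p\big]-d_1(1-p)-d_2p\Big).
\]
The limits of $z$ at $\pm\infty$ lie in $[z_-,z_+]$. Evaluating the equation at extrema of $N$ shows that $z_-\leq z\leq z_+$ everywhere. Next,
\[
cp'-p''-2\frac{N'}Np'=p(1-p)\big[z(b_2-b_1+b_1s_hp)+d_1-d_2\big].
\]
Multiplying by $N^4p'$ and integrating, we find
\[
c\int_\R N^4(p')^2=K^4\int_0^1p(1-p)(1-z)^4\big[z(b_2-b_1+b_1s_hp)+d_1-d_2\big]\,dp,
\]
where $z$ is regarded as a function of $p$. This proves the criterion.

For the stated parameters,
\[
0.27\leq\frac{0.27+0.03p}{1-p+0.9p^2}\leq0.4\qquad\text{on }[0,1],
\]
so that $z/\eps\in[0.27,0.4]$. The bracket equals $(z/\eps)(0.9p-0.1)-0.03$. It is at least $-0.07$ for all $p$, and at least $0.243\,(p-\frac14)$ for $p\geq\frac14$. The weight $(1-z)^4$ varies by a factor of at most $(0.73/0.6)^4<2.5$. Finally,
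\[
0.243\int_{1/4}^1p(1-p)\Big(p-\frac14\Big)\,dp\geq\frac{0.243}{24}>2.5\cdot\frac{0.07}{32}\geq2.5\cdot0.07\int_0^{1/4}p(1-p)\,dp,
\]
and the integral in the criterion is positive.
\end{proof}

\end{document}
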